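\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vect}[1]{{\boldsymbol{#1}}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\langle \, #1 \; | \; #2 \, \rangle}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eqdef}{\mathrel{:=}}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\para}[1]{\medskip\noindent\textsc{#1.}}
\DeclareMathOperator{\conv}{conv}
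\DeclareMathOperator{\rk}{rk}

\newcommand{\building}{\mathcal{B}}
\newcommand{\fbuilding}{\mathcal{F}}
\newcommand{\nested}{\mathcal{N}}
\newcommand{\lattice}{\mathcal{L}}
\newcommand{\conf}{\vect{A}}
\newcommand{\evaluations}{\mathcal{D}^*(\conf)}
\newcommand{\Nest}{\mathsf{Nest}}
\newcommand{\Acyc}{\mathsf{Acyc}}
\newcommand{\face}{\mathsf{F}}
\newcommand{\supp}{\underline{c}}

\title{Acyclonestohedra by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Mantovani, A.~Padrol and V.~Pilaud proved that the acyclic nested complex of a realizable oriented building set is dual to the acyclonestohedron, an explicit polytope cut out of a nestohedron by a linear subspace.

We give a one-page proof of this theorem, with the same coordinates.
The delicate point is that the subspace must reach every acyclic face.
We obtain this from hyperplane separation: a separating dependence is a sum of circuits without cancellation, and the estimate which excludes the non-acyclic faces applies to all these circuits at the same point.
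The argument needs no minors, no maximal nested sets, and no basis of circuits.

We also derive directly the resulting realization of the nested complexes over the face lattice of a polytope, and we show that much smaller weights can be used.
For poset associahedra, the weights~$2^{|B|}$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

\para{Nested complexes}
Building sets and nested complexes originate in the work of C.~De Concini and C.~Procesi on subspace arrangements~\cite{DCP95}, and were defined over arbitrary semilattices by E.~M.~Feichtner and D.~Kozlov~\cite{FK04}.
Over a boolean lattice, every nested complex is dual to a Minkowski sum of simplices, the \defn{nestohedron}~\cite{Pos09, FS05, Zel06}.
The graph associahedra of M.~Carr and S.~Devadoss~\cite{CD06} are the best known examples.

\para{Acyclonestohedra}
Starting from the poset associahedra of P.~Galashin~\cite{Gal24}, C.~Mantovani, A.~Padrol and V.~Pilaud~\cite{MPP25} treated nested complexes over the face lattice of any polytope.
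They consider a vector configuration~$\conf$ and a boolean building set~$\building$ which contains the supports of its circuits, and they single out the nested sets on~$\building$ which are \defn{acyclic} for~$\conf$.
Their main theorem~\cite[Thm.~8.3]{MPP25}, which is Theorem~\ref{thm:main} below, states that these nested sets index the faces of the \defn{acyclonestohedron}, the section by the evaluation space of~$\conf$ of a nestohedron with explicit exponential weights.

\para{Earlier proofs}
The proof in~\cite{MPP25} has two parts.
An estimate on vertex coordinates shows that the evaluation space misses the non-acyclic faces of the nestohedron~\cite[Lem.~8.7]{MPP25}.
Showing that it meets the acyclic faces takes more work.
One passes to a maximal acyclic nested set and proves that the associated minors have rank one~\cite[Prop.~5.18]{MPP25}.
One then chooses a spanning tree on each minor, lifts the edges of these trees to a basis of circuits, and uses linear extensions to find a vertex in each region of the corresponding hyperplane arrangement~\cite[Lem.~8.8]{MPP25}.
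S.~Forcey, R.~Glew and C.~Tapo~\cite{FGT26} follow the same plan for poset multiplihedra.
Two special cases have other realizations.
A.~Sack~\cite{Sac23} realized poset associahedra by estimating diameters of order preserving maps, in the spirit of~\cite{Dev09}.
For simple polytopes, S.~Backman and F.~Castillo~\cite{BC26} use Minkowski sums of sufficiently shallow truncations.

\para{A proof by separation}
We show that the second part follows from the first, once the estimate is stated for the face minimizing an arbitrary vector~$\vect{w}$.
It then says that a circuit is positive on this face whenever the minimum of~$\vect{w}$ over its support is attained only in its positive part (Lemma~\ref{lem:circuit}).
An acyclic face minimizes a vector~$\vect{u}$ for which the two parts of every circuit are tied.
Given a dependence~$\vect{\delta}$, the perturbation~$\vect{u} - \varepsilon\vect{\delta}$ breaks the tie in favor of the positive part, simultaneously for all circuits whose signs agree with~$\vect{\delta}$.
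Since~$\vect{\delta}$ is a sum of such circuits, it is positive somewhere on the face, and thus cannot separate the face from the evaluation space (Lemma~\ref{lem:acyclic}).
This even gives an intersection point in the relative interior of the face, which is what is needed to identify the face lattice of the section.

The ingredients are not new.
The estimate of Lemma~\ref{lem:circuit} is that of~\cite[Lem.~8.7]{MPP25}, applied to Minkowski summands instead of vertices, and points on prescribed sides of several circuit hyperplanes already appear in~\cite[Lem.~8.8]{MPP25}.
The decomposition into circuits is due to R.~T.~Rockafellar~\cite{Roc69}, who also used circuits to decide when a subspace meets a product of intervals.
The ties describe the positive Bergman fan of F.~Ardila, C.~Klivans and L.~Williams~\cite{AKW06}.
Our contribution is the perturbation argument, which lets the separating dependence choose the circuits and replaces the whole second part.

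\para{Organization}
Section~\ref{sec:preliminaries} gathers definitions and classical facts.
Section~\ref{sec:realizations} contains the complete proof of the theorem.
The last two sections are complements: Section~\ref{sec:facial} translates the theorem to building sets on face lattices, and Section~\ref{sec:weights} lowers the weights.
No result of~\cite{MPP25} is used in our proofs.

\section{Nested complexes and vector configurations}
\label{sec:preliminaries}

In this section, we recall nestohedra (Section~\ref{subsec:nestohedra}), circuits (Section~\ref{subsec:circuits}), and acyclic nested sets (Section~\ref{subsec:acyclic}).
We fix a non-empty finite set~$S$, write~$(\vect{e}_s)_{s \in S}$ for the standard basis of~$\R^S$, and set~$\vect{e}_X \eqdef \sum_{s \in X} \vect{e}_s$ and~$\triangle_X \eqdef \conv\set{\vect{e}_s}{s \in X}$ for~$X \subseteq S$.
For~$\vect{w} \in \R^S$, we write~$\min_X \vect{w} \eqdef \min_{s \in X} w_s$, with~$\min_\varnothing \vect{w} = +\infty$, and we let~$X^{\vect{w}}$ be the subset of~$X$ where this minimum is attained.
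Similarly, $\mathsf{P}^{\vect{w}}$ is the face of a polytope~$\mathsf{P} \subset \R^S$ on which~$\dotprod{\vect{w}}{\cdot}$ is minimal.

\subsection{Building sets and nestohedra}
\label{subsec:nestohedra}

\begin{definition}[\cite{FS05, Pos09}]
A \defn{building set}~$\building$ on~$S$ is a family of non-empty subsets of~$S$, called \defn{blocks}, which includes the singletons and the union of any two intersecting blocks.
Its maximal blocks form a partition~$\kappa(\building)$ of~$S$.
A family~$\nested$ with~$\kappa(\building) \subseteq \nested \subseteq \building$ is a \defn{nested set} if its incomparable members are disjoint, and no union of two or more pairwise disjoint members is a block.
\end{definition}

Take weights~$\vect{\rho} \in \R_{\ge 0}^\building$ with~$\rho_B > 0$ whenever~$|B| \ge 2$.
The \defn{nestohedron} is the Minkowski sum~$\Nest \eqdef \Nest(\building, \vect{\rho}) \eqdef \sum_{B \in \building} \rho_B \triangle_B$.
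As a linear form is minimized on each summand separately,
\begin{equation}
\label{eq:minkowski}
\Nest^{\vect{w}} = \sum_{B \in \building} \rho_B \triangle_{B^{\vect{w}}}
\qquad\text{for all } \vect{w} \in \R^S.
\end{equation}
We use the classical description of its faces.

\begin{theorem}[{\cite[Thm.~7.4 \& Prop.~7.5]{Pos09}, see also \cite{FS05, Zel06}}]
\label{thm:nestohedron}
The map~$\nested \mapsto \face_\nested \eqdef \bigcap_{B \in \nested} \Nest^{\vect{e}_B}$ is an anti-isomorphism between the inclusion posets of nested sets on~$\building$ and of non-empty faces of~$\Nest$.
Moreover, $\dim \face_\nested = |S| - |\nested|$.
\end{theorem}

Set~$\vect{u}_\nested \eqdef \sum_{B \in \nested} \vect{e}_B$.
When linear forms have a common minimizer, their sum is minimal exactly on their common minimizers.
Hence, for a nested set~$\nested$ and any subfamily~$\nested' \subseteq \nested$,
\begin{equation}
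\label{eq:faces}
\face_\nested = \Nest^{\vect{u}_\nested} \subseteq \Nest^{\vect{u}_{\nested'}}.
\end{equation}

\subsection{Dependences and circuits}
\label{subsec:circuits}

Let~$\conf \eqdef (\vect{a}_s)_{s \in S}$ be a configuration of non-zero vectors of~$\R^d$ (see Remark~\ref{rem:loops} for zero vectors).

\begin{definition}
A \defn{dependence} is a vector~$\vect{\delta} \in \R^S$ with~$\sum_{s \in S} \delta_s \vect{a}_s = \vect{0}$.
We write~$\delta_+$ and~$\delta_-$ for the sets of indices of its positive and negative entries, and~$\underline{\delta} \eqdef \delta_+ \cup \delta_-$ for its support.
A \defn{circuit} is a non-zero dependence~$\vect{c}$ with inclusion minimal support.
The \defn{evaluation space}~$\evaluations \eqdef \set{(\dotprod{\vect{a}_s}{\vect{y}})_{s \in S}}{\vect{y} \in \R^d}$ is the orthogonal complement of the space of dependences.
\end{definition}

Thus our circuits are vectors, whose sign patterns are the circuits of the oriented matroid of~$\conf$.
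A circuit is determined up to scaling by its support, which has at least two elements.
We denote by~$r$ the largest ratio~$|c_s|/|c_t|$ over all circuits~$\vect{c}$ and all~$s,t \in \supp$, with~$r \eqdef 1$ if there is no circuit.

\begin{lemma}[\cite{Roc69}]
\label{lem:conformal}
Every non-zero dependence~$\vect{\delta}$ is a sum of circuits~$\vect{c}$ with~$c_+ \subseteq \delta_+$ and~$c_- \subseteq \delta_-$.
\end{lemma}

\begin{proof}
The dependences satisfying these two inclusions form a pointed polyhedral cone, which is generated by its extreme rays.
A vector spanning such a ray is a circuit, since otherwise it could be moved in both directions inside the cone, along a dependence of smaller support.
\end{proof}

\subsection{Acyclic nested complexes}
\label{subsec:acyclic}

Call~$F \subseteq S$ a \defn{face} of~$\conf$ if~$c_- \subseteq F$ implies~$c_+ \subseteq F$ for every circuit~$\vect{c}$.
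By Farkas' lemma, these are the index sets of the faces of the cone~$\R_{\ge 0}\conf$, see~\cite[Lect.~6]{Zie95}.

\begin{definition}[{\cite[Defs.~5.1 \& 5.10]{MPP25}}]
\label{def:acyclic}
The pair~$(\building, \conf)$ is a \defn{realizable oriented building set} if the support of every circuit of~$\conf$ is a block of~$\building$.
A nested set~$\nested$ is then \defn{acyclic} if~$\bigcup \nested'$ is a face of~$\conf$ for every subfamily~$\nested' \subseteq \nested$, including the empty one.
The families~$\nested \ssm \kappa(\building)$, for~$\nested$ acyclic, form the \defn{acyclic nested complex}~$\mathfrak{A}(\building, \conf)$.
\end{definition}

\begin{remark}
Acyclicity is defined in~\cite[Lem.~5.9]{MPP25} by a list of equivalent conditions, and we have taken item~(iii).
Although we will not need it, let us compare it with item~(i), which is phrased with minors.
Writing~$U_B \eqdef \bigcup \set{C \in \nested}{C \subsetneq B}$, that item forbids, for each~$B \in \nested$, the circuits with~$\supp \subseteq B$, $c_- \subseteq U_B$ and~$c_+ \not\subseteq U_B$.
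Such a circuit shows that~$U_B$ is not a face.
Conversely, suppose that~$\bigcup \nested'$ contains~$c_-$ but not~$c_+$, and let~$B$ be the smallest member of~$\nested$ containing the block~$\supp$.
The members of~$\nested'$ meeting~$c_-$ lie strictly inside~$B$, so~$c_- \subseteq U_B$.
Moreover~$\supp \not\subseteq U_B$, as otherwise there would be at least two maximal members inside~$U_B$ meeting~$\supp$, and their union would be a block.
\end{remark}

\section{Polytopal realizations}
\label{sec:realizations}

In this section, we state and prove the theorem, for a fixed realizable oriented building set~$(\building, \conf)$.

\begin{definition}[{\cite[Def.~8.2]{MPP25}}]
\label{def:acyclonestohedron}
Let~$R \eqdef r \cdot |\building|$.
Give weight~$\rho_B \eqdef R^{|B|}$ to the blocks with~$|B| \ge 2$ and weight~$0$ to the singletons.
The \defn{acyclonestohedron} is~$\Acyc(\building, \conf) \eqdef \Nest(\building, \vect{\rho}) \cap \evaluations$.
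\end{definition}

\begin{theorem}[{\cite[Thm.~8.3]{MPP25}}]
\label{thm:main}
The map~$\nested \mapsto \face_\nested \cap \evaluations$ is an anti-isomorphism between the inclusion posets of acyclic nested sets and of non-empty faces of~$\Acyc(\building, \conf)$.
In other words, the polar of~$\Acyc(\building, \conf)$ has boundary complex isomorphic to~$\mathfrak{A}(\building, \conf)$.
\end{theorem}

\begin{example}
\label{exm:triangle}
Take~$\vect{a}_1, \vect{a}_2$ independent, $\vect{a}_3 \eqdef \vect{a}_1 + \vect{a}_2$, and~$\building \eqdef \{1, 2, 3, 123\}$, where we omit braces around blocks.
The faces of~$\conf$ are~$\varnothing$, $1$, $2$ and~$123$, so the acyclic nested sets are~$\{123\}$, $\{1, 123\}$ and~$\{2, 123\}$.
The nestohedron is a triangle, and the plane~$x_1 + x_2 = x_3$ cuts it along a segment joining the midpoints of the edges~$x_1 = 0$ and~$x_2 = 0$.
\end{example}

The proof rests on two lemmas.
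The first one deals with a single circuit, and is the only place where the values of the weights matter.

\begin{lemma}
\label{lem:circuit}
If a vector~$\vect{w} \in \R^S$ and a circuit~$\vect{c}$ satisfy~$\min_{c_+} \vect{w} < \min_{c_-} \vect{w}$, then~$\dotprod{\vect{c}}{\vect{x}} > 0$ for all~$\vect{x} \in \Nest^{\vect{w}}$.
\end{lemma}

\begin{proof}
Scale~$\vect{c}$ so that~$1 \le |c_s| \le r$ for all~$s \in \supp$, and let~$m \eqdef \min_{c_+} \vect{w}$.
By~\eqref{eq:minkowski}, we can write~$\vect{x} = \sum_{B \in \building} \rho_B \vect{x}_B$ with~$\vect{x}_B \in \triangle_{B^{\vect{w}}}$.
Call a block~$B$ \defn{negative} if~$B^{\vect{w}}$ meets~$c_-$.
Then~$\dotprod{\vect{c}}{\vect{x}_B}$ is at least~$-r$ if~$B$ is negative, and at least~$0$ otherwise.

Let~$X$ be the union of~$\supp$ and of all negative blocks.
It is a block, because each negative block meets the block~$\supp$.
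Since~$\vect{w}$ exceeds~$m$ on~$c_-$, and thus on every negative block, the minimum of~$\vect{w}$ on~$X$ is~$m$ and it is attained only in~$c_+$.
Hence~$\dotprod{\vect{c}}{\vect{x}_X} \ge 1$, and the negative blocks are proper subsets of~$X$.
As~$|X| \ge 2$, we get
\[
\dotprod{\vect{c}}{\vect{x}} \ge \rho_X - r \sum_{B \text{ negative}} \rho_B \ge R^{|X|} - r \, (|\building|-1) \, R^{|X|-1} > 0.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:acyclic}
If~$\nested$ is an acyclic nested set, then~$\evaluations$ meets the relative interior of~$\face_\nested$.
\end{lemma}

\begin{proof}
Let~$\vect{u} \eqdef \vect{u}_\nested$, so that~$u_s$ counts the members of~$\nested$ containing~$s$.
These members form a non-empty chain, and~$u_t \ge u_s$ for all~$t$ in the smallest one.
Each set~$\set{s \in S}{u_s \ge k}$ is therefore a (possibly empty) union of members of~$\nested$, hence a face of~$\conf$.
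For a circuit~$\vect{c}$, the choice~$k = \min_{c_-} \vect{u}$ gives~$\min_{c_+} \vect{u} \ge \min_{c_-} \vect{u}$.
Since~$-\vect{c}$ is also a circuit and~$\supp \ne \varnothing$, we obtain
\begin{equation}
\label{eq:tie}
\min\nolimits_{c_+} \vect{u} = \min\nolimits_{c_-} \vect{u} < +\infty
\qquad\text{for every circuit } \vect{c}.
\end{equation}

Let~$\vect{\delta}$ be any non-zero dependence.
Set~$\vect{w} \eqdef \vect{u} - \varepsilon \vect{\delta}$, with~$\varepsilon > 0$ so small that~$u_s < u_t$ implies~$w_s < w_t$, and pick~$\vect{x} \in \Nest^{\vect{w}}$.
As~$B^{\vect{w}} \subseteq B^{\vect{u}}$ for every block~$B$, we have~$\vect{x} \in \face_\nested$ by~\eqref{eq:minkowski} and~\eqref{eq:faces}.
By Lemma~\ref{lem:conformal}, $\vect{\delta}$ is a sum of circuits~$\vect{c}$ with~$c_+ \subseteq \delta_+$ and~$c_- \subseteq \delta_-$.
Each of them satisfies
\[
\min\nolimits_{c_+} \vect{w} < \min\nolimits_{c_+} \vect{u} = \min\nolimits_{c_-} \vect{u} < \min\nolimits_{c_-} \vect{w},
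\]
so that~$\dotprod{\vect{c}}{\vect{x}} > 0$ by Lemma~\ref{lem:circuit}.
Summing over these circuits gives~$\dotprod{\vect{\delta}}{\vect{x}} > 0$.

Thus every non-zero vector orthogonal to~$\evaluations$ is positive somewhere on~$\face_\nested$.
This concludes the proof by the separation theorem~\cite[Thm.~11.2]{Roc70}: if a linear subspace misses the relative interior of a non-empty polytope, then some non-zero vector orthogonal to the subspace is non-positive on the polytope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a nested set~$\nested$ is not acyclic, there are~$\nested' \subseteq \nested$ and a circuit~$\vect{c}$ such that~$\bigcup \nested'$ contains~$c_-$ but not~$c_+$.
Then~$\min_{c_+} \vect{u}_{\nested'} = 0 < \min_{c_-} \vect{u}_{\nested'}$.
By~\eqref{eq:faces} and Lemma~\ref{lem:circuit}, $\vect{c}$ is positive on~$\face_\nested$, so~$\face_\nested$ misses~$\evaluations$.

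The faces of a section of a polytope are the sections of its faces.
By Theorem~\ref{thm:nestohedron} and Lemma~\ref{lem:acyclic}, the non-empty faces of~$\Acyc(\building, \conf)$ are thus exactly the sets~$\face_\nested \cap \evaluations$ with~$\nested$ acyclic.
Finally, for acyclic nested sets~$\nested$ and~$\nested'$, we have
\[
\face_\nested \cap \evaluations \subseteq \face_{\nested'} \cap \evaluations
\iff \face_\nested \subseteq \face_{\nested'}
\iff \nested \supseteq \nested',
\]
because~$\evaluations$ contains a relative interior point of~$\face_\nested$, and any face of~$\Nest$ containing this point contains~$\face_\nested$.
\end{proof}

\begin{remark}
For~$\nested$ acyclic, we saw that a non-zero dependence takes both a positive value and the value~$0$ on~$\face_\nested$.
Hence~$\evaluations$ is transversal to~$\face_\nested$, and~$\dim \bigl( \face_\nested \cap \evaluations \bigr) = \rk(\conf) - |\nested|$.
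In particular, maximal acyclic nested sets have~$\rk(\conf)$ members.
This count is a step in the original proof, and a consequence of ours.
\end{remark}

\begin{remark}
Up to a sign convention, the vectors~$\vect{u}$ satisfying~\eqref{eq:tie} form the positive Bergman fan of~$\conf$~\cite{AKW06}.
The two lemmas show that, for any~$\vect{u} \in \R^S$, the face~$\Nest^{\vect{u}}$ meets~$\evaluations$ if and only if~$\vect{u}$ lies in this fan.
\end{remark}

\begin{remark}
\label{rem:loops}
We have not assumed that~$\conf$ is acyclic, that is, that~$\varnothing$ is a face.
If it is not, both posets of Theorem~\ref{thm:main} are empty.
The exclusion of zero vectors, which is automatic for acyclic~$\conf$, is tacit in~\cite{MPP25} and cannot be avoided with these weights.
Indeed, for~$\vect{a}_1, \vect{a}_2$ independent, $\vect{a}_3 = \vect{0}$ and~$\building = \{1, 2, 3, 12\}$, no nested set is acyclic but the section is a segment.
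\end{remark}

\section{Facial nested complexes}
\label{sec:facial}

In this section, we connect Theorem~\ref{thm:main} to nested complexes over face lattices, by giving direct proofs of the correspondence of~\cite[Sect.~6]{MPP25}.
We assume that~$\conf$ is acyclic, so that both parts of every circuit are non-empty.
The faces of~$\conf$ are closed under intersection and form a lattice~$\lattice$, the face lattice of the pointed cone~$\R_{\ge 0}\conf$.
We write~$\overline{X}$ for the smallest face containing~$X \subseteq S$.

\begin{definition}[\cite{FK04, MPP25}]
Let~$\fbuilding$ be a set of non-empty faces.
The \defn{factors} of a face~$Y$ are the maximal members~$K_1, \dots, K_k$ of~$\fbuilding$ contained in~$Y$.
We call~$\fbuilding$ a \defn{facial building set} if the join map~$\prod_{j} \lattice_{\le K_j} \to \lattice_{\le Y}$ is a poset isomorphism for every non-empty face~$Y$.
A family~$\nested$ with~$\max(\fbuilding) \subseteq \nested \subseteq \fbuilding$ is a \defn{facial nested set} if no join of two or more pairwise incomparable members belongs to~$\fbuilding$.
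The corresponding families~$\nested \ssm \max(\fbuilding)$ form the \defn{facial nested complex}.
\end{definition}

\begin{proposition}
\label{prop:facial}
For a realizable oriented building set~$(\building, \conf)$, the family~$\fbuilding \eqdef \building \cap \lattice$ is a facial building set, and its facial nested complex is~$\mathfrak{A}(\building, \conf)$.
\end{proposition}

\begin{proof}
Let~$Y$ be a face, partitioned into the maximal blocks~$K_1, \dots, K_k$ of~$\building$ that it contains.
If a circuit has~$c_- \subseteq Y$, then the block~$\supp$ lies in~$Y$, hence in the unique~$K_j$ which meets~$c_-$.
It follows that
\begin{equation}
\label{eq:factors}
G \subseteq Y \text{ is a face} \iff G \cap K_j \text{ is a face for all } j.
\end{equation}
So the~$K_j$ are faces, they are the factors of~$Y$, and taking unions is an isomorphism~$\prod_j \lattice_{\le K_j} \to \lattice_{\le Y}$.
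Thus~$\fbuilding$ is a facial building set, and the case~$Y = S$ gives~$\max(\fbuilding) = \kappa(\building)$.

In an acyclic nested set, members are faces and their joins are unions, so it is a facial nested set.
Conversely, let~$B_1, \dots, B_\ell$ be pairwise incomparable members of a facial nested set, and let~$Y$ be their join.
Each~$B_i$ lies in one factor~$K_j$ of~$Y$.
By the product decomposition, $K_j$ is the join of the~$B_i$ that it contains, and there is exactly one of them since~$K_j \in \fbuilding$.
Hence the~$B_i$ are the factors of~$Y$.
They are thus disjoint, their union is a face, and this union is not a block if~$\ell \ge 2$.
\end{proof}

This proof only involves the signs of the circuits, so it is valid for non-realizable oriented matroids as well.
We now determine which facial building sets are obtained in this way.

\begin{proposition}
\label{prop:lift}
If a facial building set~$\fbuilding$ contains~$\overline{\{s\}}$ for all~$s \in S$, then~$\building \eqdef \set{X \subseteq S}{\overline{X} \in \fbuilding}$ forms with~$\conf$ a realizable oriented building set, and~$\building \cap \lattice = \fbuilding$.
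\end{proposition}

\begin{proof}
Clearly, $\building \cap \lattice = \fbuilding$, and~$\building$ contains the singletons but not~$\varnothing$.
Let~$X$ be a union of two intersecting members of~$\building$, or the support of a circuit.
It suffices to show that~$X$ lies in a single factor of~$\overline{X}$, as this factor is then~$\overline{X}$ itself.
The factors are disjoint by the product decomposition, and they cover~$\overline{X}$ by our hypothesis.
In the first case, the closures of the two members intersect and belong to~$\fbuilding$, so they lie in the same factor.
In the second case, recall that~$\lattice$ is graded by the dimension of the linear span.
By the product decomposition, the span of~$(\vect{a}_s)_{s \in \overline{X}}$ is thus the direct sum of the spans of the factors.
The restriction of the circuit to each factor is then a dependence, and we conclude by minimality of its support.
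\end{proof}

A facial building set contains all atoms of~$\lattice$.
The hypothesis of Proposition~\ref{prop:lift} thus holds when every~$\vect{a}_s$ spans an extreme ray, and we obtain the following from Theorem~\ref{thm:main} and Proposition~\ref{prop:facial}.

\begin{corollary}[\cite{MPP25}]
Let~$\conf$ consist of the vectors~$(\vect{v}, 1)$ for the vertices~$\vect{v}$ of a polytope~$\mathsf{P}$.
For any building set~$\fbuilding$ on the face lattice of~$\mathsf{P}$, the facial nested complex of~$\fbuilding$ is isomorphic to the boundary complex of the polar of~$\Acyc(\building, \conf)$, where~$\building \eqdef \set{X \subseteq S}{\overline{X} \in \fbuilding}$.
\end{corollary}

\begin{remark}
The hypothesis of Proposition~\ref{prop:lift} is necessary: by~\eqref{eq:factors}, the maximal block of~$\building$ which contains~$s$ and lies in~$\overline{\{s\}}$ is a face, hence equals~$\overline{\{s\}}$.
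It fails for the facial building set~$\{1, 2\}$ on the configuration of Example~\ref{exm:triangle}, so it should be added to the surjectivity statement of~\cite[Thm.~6.1]{MPP25}.
Nothing is lost for realizations, since deleting the non-extreme vectors does not change the lattice~$\lattice$ up to isomorphism.
\end{remark}

\section{Smaller weights}
\label{sec:weights}

The constant~$R = r \cdot |\building|$ can be exponential in~$|S|$.
As it only enters through Lemma~\ref{lem:circuit}, it is easy to improve.
Recall that~$\building$ is \defn{graphical} if its blocks are the non-empty vertex sets of the connected induced subgraphs of a graph on~$S$.

\begin{proposition}
\label{prop:weights}
Theorem~\ref{thm:main} remains true if the constant of Definition~\ref{def:acyclonestohedron} is replaced by
\begin{enumerate}
\item any~$R \ge r + |S|$, or
\item any~$R \ge r + 1$, provided that~$\building$ is graphical.
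\end{enumerate}
\end{proposition}

\begin{proof}
We only have to check Lemma~\ref{lem:circuit}.
We keep the notations of its proof, and pick~$s_1 \in c_+$ with~$w_{s_1} = m$.
No negative block contains~$s_1$.

(1) The negative blocks are subsets of~$X \ssm \{s_1\}$, so their total weight is at most~$(R+1)^{|X|-1}$.
By Bernoulli's inequality,
\[
\frac{R^{|X|}}{(R+1)^{|X|-1}} \ge R \Bigl( 1 - \frac{|X|-1}{R+1} \Bigr) \ge R - |X| + 1 > r,
\]
so that~$\dotprod{\vect{c}}{\vect{x}} > 0$.

(2) As~$\supp$ is connected in the graph, it has an enumeration~$s_1, \dots, s_k$ such that each~$P_i \eqdef \{s_1, \dots, s_i\}$ is a block.
For a negative block~$B$, let~$i$ be the largest index with~$P_i \cap B = \varnothing$.
Then~$1 \le i < k$, and~$Y \eqdef B \cup P_i = B \cup P_{i+1}$ is a block with~$|Y| \ge 2$ and~$Y^{\vect{w}} \subseteq c_+$.
We charge~$B$ to~$Y$.
Since~$B = Y \ssm P_i$ is determined by~$Y$ and~$i$, any block~$Y$ with~$|Y| \ge 2$ and~$Y^{\vect{w}} \subseteq c_+$ contributes to~$\dotprod{\vect{c}}{\vect{x}}$, together with the blocks charged to it, at least
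\[
R^{|Y|} - r \sum_{i=1}^{k-1} R^{|Y|-i} > R^{|Y|} \Bigl( 1 - \frac{r}{R-1} \Bigr) \ge 0.
\]
There is at least one such block, namely~$\supp$, and all remaining contributions are non-negative.
\end{proof}

\begin{example}
The poset associahedron of a connected poset corresponds to the incidence vectors of the arcs of its Hasse diagram, with the graphical building set of the line graph~\cite[Sect.~10]{MPP25}.
Circuits are multiples of signed cycles, so~$r = 1$, and the weights~$2^{|B|}$ suffice.
This improves on the weights~$4^{|B|}$ reported in~\cite[Rem.~10.12]{MPP25} from the Master thesis of C.~Mantovani.
\end{example}

\end{document}
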